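\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\dt{\partial_t}
\def\nl{\nabla_\lambda}
\def\Ll{L_\lambda}
\def\gn{\gamma_\nu}
\def\nb{\bar\nabla}
\def\G{\mathcal{G}}
\def\D{\mathcal{D}}
\def\Db{\bar{\mathcal{D}}}
\def\E{\mathcal{E}}
\def\CC{\mathcal{C}}
\def\PP{\mathcal{P}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\TT{\mathcal{T}}
\def\MM{\mathsf{M}}
\def\ee{\mathsf{e}}
\def\loc{\mathrm{loc}}
\def\Sym{\mathrm{Sym}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title[The quasi-geostrophic equation with finite energy data]{Global weak solutions to the inviscid 3D Quasi-Geostrophic equation for all finite energy data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inviscid three-dimensional quasi-geostrophic equation in the half space has a global weak solution for every initial value of finite energy. This solution satisfies the energy inequality at all times, and the energy equality outside a locally finite set of times. In the absence of $\beta$-effect we also construct, for every $1\le p,q\le\infty$, global weak solutions which keep the potential vorticity in $L^q$ and the surface buoyancy in $L^p$. The stratification is only assumed to be measurable and bounded above and below.
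\end{abstract}

\maketitle

\section{Introduction}

The quasi-geostrophic equation describes the slow, large scale motion of a stratified atmosphere in fast rotation (see Pedlosky \cite{Ped}, and Bourgeois and Beale \cite{BB} and Desjardins and Grenier \cite{DG} for its derivation). It is posed in $\Omega=\R^+\times\R^2$, whose points are denoted $y=(z,x)$. The vertical component of a vector comes first and carries the index $0$. We write
$$
\nb=(\partial_1,\partial_2),\quad \nb^\perp=(-\partial_2,\partial_1),\quad \nl=(\lambda\partial_z,\partial_1,\partial_2),\quad \Ll=\mathrm{div}\,\nl,
$$
where $\lambda=\lambda(z)$ is measurable and $1/\Lambda\le\lambda\le\Lambda$. The trace at $z=0$ is denoted $\gamma_0$, and $\gn(\nl\Psi)=-\gamma_0(\lambda\partial_z\Psi)$. The stream function $\Psi$ and the velocity $u=\nb^\perp\Psi$ satisfy
\begin{equation}\label{QG}
\begin{aligned}
(\dt+u\cdot\nb)(\Ll\Psi+\beta x_2)&=f_L,&& z>0,\\
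(\dt+u\cdot\nb)\gn(\nl\Psi)&=f_\nu,&& z=0,\\
\Psi&=\Psi^0,&& t=0.
\end{aligned}
\end{equation}

The energy space is $H=\{\Psi\in L^6(\Omega):\nabla\Psi\in L^2(\Omega)\}$, with
$$
(\Psi,\phi)=\int_\Omega\nl\Psi\cdot\nabla\phi,\qquad \|\Psi\|^2=(\Psi,\Psi).
$$
Lebesgue norms are denoted $\|\cdot\|_q$. The space $\TT=C_c^\infty(\overline\Omega)$ is dense in $H$. We say that $\Psi\in H$ has the \emph{densities} $\mu=(\omega,\theta)\in L^1_\loc(\overline\Omega)\times L^1_\loc(\R^2)$, and we write $\Psi=\G\mu$, if
$$
(\Psi,\phi)=\langle\mu,\phi\rangle:=\int_\Omega\omega\phi+\int_{\R^2}\theta\,\gamma_0\phi\qquad\text{for all }\phi\in\TT .
$$
This is the meaning of $\Ll\Psi=-\omega$ and $\gn(\nl\Psi)=\theta$. The forces enter through $F=\G(-f_L,f_\nu)$. Throughout the paper,
\begin{equation}\label{data}
\Psi^0\in H,\qquad F\in L^1_\loc([0,\infty);H).
\end{equation}
The second condition holds if $f_L$ and $f_\nu$ are locally integrable in time with values in $L^{6/5}(\Omega)$ and $L^{4/3}(\R^2)$.

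We use the reformulation of \eqref{QG} introduced by Puel and Vasseur \cite{PV}. A \emph{weak solution} is a weakly continuous map $\Psi:[0,\infty)\to H$ such that $\Psi(0)=\Psi^0$ and, for every $\phi\in\TT$,
\begin{equation}\label{weak}
\frac{d}{dt}(\Psi,\phi)=\int_\Omega\nl\Psi\cdot(u\cdot\nb)\nabla\phi+\beta\int_\Omega\phi\,\partial_1\Psi+(F,\phi).
\end{equation}
All such identities are understood after integration in time. When the densities are square integrable, \eqref{weak} is equivalent to \eqref{QG} in the sense of distributions \cite[Theorem 2.1]{PV}. For $1\le p,q\le\infty$ we consider the condition that $\Psi^0$ and $F$ have densities and that, for all $t\geq0$,
\begin{equation}\label{Hqp}
\begin{aligned}
m_q(t)&:=\|\Ll\Psi^0\|_q+\int_0^t\|f_L\|_q<\infty,\\
n_p(t)&:=\|\gn(\nl\Psi^0)\|_p+\int_0^t\|f_\nu\|_p<\infty .
\end{aligned}
\end{equation}

Puel and Vasseur constructed global weak solutions for $p=q=2$. For $\lambda=1$ and $\beta=0$, Novack \cite{N1} reached the range $6/5<q\le3$, $p>4/3$, without assuming that the energy is finite. The exponents $6/5$ and $4/3$ are critical: they are those for which the densities have the scaling of the energy. Our main result removes every restriction on the exponents.

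\begin{theo}\label{theo:main}
Let $\beta=0$ and $1\le p,q\le\infty$, and assume \eqref{data} and \eqref{Hqp}. Then there exists a global weak solution such that, for every $T>0$,
\begin{gather*}
\nabla\Psi\in L^\infty(0,T;L^2(\Omega))\cap C([0,T];L^2_\loc(\overline\Omega)),\\
\Ll\Psi\in L^\infty(0,T;L^q(\Omega)),\qquad \gn(\nl\Psi)\in L^\infty(0,T;L^p(\R^2)).
\end{gather*}
If $q\ge6/5$, it satisfies $\|\Ll\Psi(t)\|_q\le m_q(t)$. If $q<6/5$, there are infinitely many such solutions.
\end{theo}

The formulation \eqref{weak} only requires finite energy. The second result shows that nothing more is needed for existence, and that the energy balance can be kept.

\begin{theo}\label{theo:energy}
Let $\beta\in\R$, and assume only \eqref{data}. Then there exists a global weak solution such that
\begin{equation}\label{EI}
\|\Psi(t)\|^2\le\|\Psi^0\|^2+2\int_0^t(F,\Psi)\qquad\text{for all }t\ge0,
\end{equation}
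with equality outside a locally finite set of times. If moreover $\beta=0$ and \eqref{Hqp} holds with $1<q<6/5$ and $1<p<\infty$, then for any $\eps>0$ this solution can be chosen so that, for all $t$,
\begin{equation}\label{epsbounds}
\|\Ll\Psi(t)\|_q\le m_q(t)+\eps,\qquad \|\gn(\nl\Psi(t))\|_p\le n_p(t)+\eps .
\end{equation}
\end{theo}

Both proofs use the following compactness theorem, which includes the two critical exponents. For $p=q=2$ it gives back the existence theorem of \cite{PV}, whose remaining estimates follow from the elliptic bounds of \cite[Proposition 4.1]{PV}.

\begin{theo}\label{theo:compact}
Let $\beta\in\R$, $q\ge6/5$ and $p\ge4/3$, and assume \eqref{data} and \eqref{Hqp}. Then there exists a global weak solution with $\nabla\Psi\in C([0,\infty);L^2_\loc(\overline\Omega))$ which satisfies \eqref{EI} and $\|\gn(\nl\Psi(t))\|_p\le n_p(t)$. Moreover $\Ll\Psi(t)=\omega'+\omega''$ with
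$$
\|\omega'\|_q\le m_q(t),\qquad \|\omega''\|_2\le C|\beta|\,t\Big(\|\Psi^0\|+\int_0^t\|F\|\Big).
$$
The same solution obeys these bounds for any other exponents in $(1,\infty]$ for which \eqref{Hqp} holds.
\end{theo}

Below the critical exponents the densities give no compactness, and we use convex integration, as introduced in fluid mechanics by De Lellis and Sz\'ekelyhidi \cite{DLS}. For the quasi-geostrophic equation, this method has given H\"older solutions with prescribed energy (Novack \cite{N2}) and special data with infinitely many admissible solutions (Boutros, Markfelder and Titi \cite{BMT}). For the Euler equation on the torus, Wiedemann \cite{W} obtained weak solutions for all $L^2$ data, and Demmel and Wiedemann \cite{DW} have just obtained the energy inequality as well. Theorem \ref{theo:energy} is the counterpart of their result. The device of restarting a subsolution when it has lost energy, and of taking convex combinations, appears in \cite{DW}. There a measure-valued stress is mollified, a step which they point out breaks down at a boundary. We work with integrable stresses only, by means of Mazur's lemma.

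Our perturbations are concentrated, fast moving wave packets, in the spirit of the intermittent flows of Buckmaster and Vicol \cite{BV} and the moving dipoles of Bru\`e, Colombo and Kumar \cite{BCK}. Since the advection is horizontal, a packet also has to visit all the heights in turn, at a speed adapted to $\lambda$. When $q\ge6/5$ and $p<4/3$, no packet may be placed in the interior. We then perform the convex integration on the boundary, continuously with respect to the interior flow, and conclude by a fixed point argument.

We point out what is not proved. In this last range we do not obtain \eqref{EI} together with the bounds of Theorem \ref{theo:main}. The solutions given by convex integration are not claimed to be limits of smooth solutions. Finally, Theorem \ref{theo:main} is stated for $\beta=0$, because the source $\beta\partial_1\Psi$ is a priori only in $L^2$.

If $\lambda=1$, $\beta=0$ and $\Ll\Psi=0$, then \eqref{QG} is the surface quasi-geostrophic equation (SQG) of Constantin, Majda and Tabak \cite{CMT}. Its global weak solutions are due to Resnick \cite{R} in $L^2$ and to Marchand \cite{M} in $L^p$, $p>4/3$. De Rosa, Latocca and Park \cite{DLP} treated $L^{4/3}$, and Constantin, Ignatova and Nguyen \cite{CIN} the Lorentz space $L^{4/3,2}$. The proof of Theorem \ref{theo:compact} uses their observation that transport prevents concentration in the critical norm. Bru\`e, Jin and Nguyen \cite{BJN} used moving profiles to prove nonuniqueness for a dense set of data in $L^p$, for some $p>4/3$. Since $m_q=0$ for SQG, Theorem \ref{theo:main} gives a global weak solution of SQG for every datum in $L^p\cap\dot H^{-1/2}(\R^2)$, including $1\le p<4/3$.

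\section{Reformulation of the problem}

We recall that
$$
\|\phi\|_6+\sup_{z\geq0}\|\phi(z,\cdot)\|_{\dot H^{1/2}(\R^2)}\le C\|\phi\|,\qquad \dot H^{1/2}(\R^2)\subset L^4(\R^2).
$$
Hence $\G$ is bounded from $L^{6/5}\times L^{4/3}$ to $H$, and $\|\G(0,\theta)\|\le C\|\theta\|_{\dot H^{-1/2}}$. By approximation, the identity $(\G\mu,\phi)=\langle\mu,\phi\rangle$ extends to compactly supported $\phi\in H$ if $\phi$ is continuous, or if $\mu\in L^{6/5}_\loc\times L^{4/3}_\loc$.

Let $J=J_\delta$ be a standard even mollifier at scale $\delta$, in the variable $x$ only. It is a self-adjoint contraction of $H$ which commutes with $\G$. The function $J\phi$ and its horizontal derivatives are continuous and bounded by $C_\delta\|\phi\|$. By duality,
\begin{equation}\label{JL1}
\|\G J\mu\|\le C_\delta\|\mu\|_{L^1\times L^1}.
\end{equation}

For $M\in L^1(\Omega;\Sym_3)$ we set, with $\partial_0=\partial_z$,
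\begin{gather*}
\langle\D M,\phi\rangle=\sum_{i=0}^2\int_\Omega(M_{i1}\partial_2-M_{i2}\partial_1)\partial_i\phi,\\
\ee(M)=\int_\Omega\lambda^{-1}M_{00}+M_{11}+M_{22}.
\end{gather*}
Let $\MM(\Psi)=\nl\Psi\otimes\nl\Psi$. The nonlinear term of \eqref{weak} is $\langle\D\MM(\Psi),\phi\rangle$, and $\ee(\MM(\Psi))=\|\Psi\|^2$. Note that $\D$ does not involve $M_{00}$, and that $\D(\rho I)=0$ for every scalar function $\rho$.

\begin{lemma}\label{lem:id}
{\rm(i)} If $\Psi\in JH$ and $\phi\in\TT$, then $\langle\D\MM(\Psi),\phi\rangle=(\Psi,u\cdot\nb\phi)$.

{\rm(ii)} Let $\Psi=\G(\omega,\theta)$ with $\omega\in L^2$. Let $\phi$ be smooth and bounded, with bounded derivatives and $\gamma_0\phi=0$. Then $\langle\D\MM(\Psi),\phi\rangle=\int_\Omega\omega\,u\cdot\nb\phi$.
\end{lemma}

\begin{proof}
The two sides of (i) differ by $\frac12\int\nb^\perp(\nl\Psi\cdot\nabla\Psi)\cdot\nb\phi=0$. For (ii), apply (i) to $J\Psi$ and to $\chi(y/n)\phi$, where $\chi$ is a cutoff function. The boundary term vanishes. Let $\delta\to0$ and then $n\to\infty$.
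\end{proof}

Given $Z^0\in H$ and $G\in L^1(0,T;H)$, the linear problem
\begin{equation}\label{linear}
\frac d{dt}(Z,\phi)=\beta\int_\Omega\phi\,\partial_1Z+(G,\phi),\qquad Z(0)=Z^0,
\end{equation}
has a solution $Z\in C([0,T];H)$ with $\|Z(t)\|\le\|Z^0\|+\int_0^t\|G\|$. Indeed $H$ is the orthogonal sum of the subspaces of functions with horizontal frequencies in a dyadic annulus. On each of them the form $\int\phi\,\partial_1Z$ is bounded and skew, so it generates a unitary group. If $\beta=0$, then $Z=Z^0+\int_0^tG$.

A \emph{subsolution} on $[0,T]$ is a pair $(\Psi,M)$ with the following properties. The map $\Psi$ is weakly continuous in $H$, and $M:[0,T]\to L^1(\Omega;\Sym_3)$ is bounded and measurable. The \emph{stress} $R=M-\MM(\Psi)$ is nonnegative for every $t$. Finally,
$$
\frac d{dt}(\Psi,\phi)=\langle\D M,\phi\rangle+\beta\int_\Omega\phi\,\partial_1\Psi+(F,\phi),\qquad\Psi(0)=\Psi^0.
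$$
Its \emph{energy} is
$$
\E(t)=\ee(M(t))-2\int_0^t(F,\Psi).
$$
Weak solutions are the subsolutions with $R=0$. We shall use three facts.

(S1) Convex combinations of subsolutions are subsolutions, and $\E$ is affine in $(\Psi,M)$.

(S2) If $\E\le E$ for a constant $E\geq0$, then $\|\Psi(t)\|\le\sqrt E+\int_0^t\|F\|$, and $M$ is bounded in $L^1$. By the equation, these $\Psi$ form a relatively compact set in $C_w([0,T];H)$.

(S3) Let $(\Psi,M)$ be a subsolution for other data $(\tilde\Psi^0,\tilde F)$, and let $Z$ solve \eqref{linear} with data $(\Psi^0-\tilde\Psi^0,F-\tilde F)$. Then
$$
\big(\Psi+Z,\ M+|\MM(\Psi+Z)-\MM(\Psi)|\,I\big)
$$
is a subsolution for $(\Psi^0,F)$. This increases $\ee(M)$ by at most $C\|Z\|(\|\Psi\|+\|Z\|)$ at each time.

\section{Proof of the compactness Theorem \ref{theo:compact}}

\begin{lemma}\label{lem:comp}
Let $(\Psi_n)$ be bounded in $H$. Assume that, for every $\eps>0$, its densities split as $\mu_n'+\mu_n''$, where $\|\mu_n'\|_{L^{6/5}\times L^{4/3}}\le\eps$ and $\mu_n''$ is bounded in $L^2_\loc(\overline\Omega)\times L^2_\loc(\R^2)$. Then $(\Psi_n)$ is relatively compact in $H^1_\loc(\overline\Omega)$.
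\end{lemma}

\begin{proof}
Assume that $\Psi_n\rightharpoonup\Psi$, take $\chi\in\TT$, and let $\phi_n=\chi^2(\Psi_n-\Psi)$. By Rellich's theorem, $\phi_n$ and $\gamma_0\phi_n$ tend to $0$ in $L^2$. So $\limsup|(\Psi_n,\phi_n)|\le C\eps$ for every $\eps$. Therefore $(\Psi_n-\Psi,\phi_n)\to0$, which gives $\chi\nabla(\Psi_n-\Psi)\to0$ in $L^2$.
\end{proof}

We now prove the theorem.

\smallskip\noindent{\it Step 1: A regularized problem.}
Let $\chi_n=\chi(y/n)$, where $\chi\in\TT$, $0\le\chi\le1$, and $\chi=1$ near $0$. We have $\|(1-\chi_n)\phi\|\le C\|\phi\|$, and this function is supported in $\{|y|\ge cn\}$. Hence
\begin{equation}\label{cut}
\|\G(\chi_n\mu)\|\le C\|\G\mu\|,\qquad \G(\chi_n\mu)\to\G\mu\ \text{ in }H.
\end{equation}
Multiply the densities of $\Psi^0$ and $F$ by $\chi_n$, and call $\Psi_n^0$ and $F_n$ the resulting data. Let $h_n=x_2\chi_n$, so that $|\nabla h_n|\le C$. With the initial value $\Psi^0_n$, we solve
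\begin{gather*}
(\dt+U\cdot\nb)(\omega-\beta h_n)=-\chi_nf_L,\qquad(\dt+\gamma_0U\cdot\nb)\theta=\chi_nf_\nu,\\
U=\nb^\perp J^2\Psi,\qquad\Psi=\G\mu,\qquad \mu=(\omega,\theta).
\end{gather*}
For a given divergence free field $U$, Lipschitz in $x$, the transport equations are solved by characteristics. The norms of $\mu$ in $L^1\times L^1$ and $L^{6/5}\times L^{4/3}$ are bounded independently of $U$, so the new field and its horizontal derivatives are bounded by \eqref{JL1}. Since $\|\nb J\phi\|_\infty\le C_\delta\|\phi\|$, comparing the flows of two such fields $U_1,U_2$ gives
$$
\|\G J(\mu_1-\mu_2)(t)\|\le C\int_0^t\|U_1-U_2\|_\infty .
$$
Picard iteration therefore gives a global solution. For $\phi\in H$,
$$
\frac d{dt}(J\Psi,\phi)=\big\langle\mu-\beta(h_n,0),U\cdot\nb J\phi\big\rangle+(JF_n,\phi).
$$
Thus $J\Psi$ is absolutely continuous in $H$. As $U\cdot\nb J^2\Psi=0$, we obtain
\begin{equation}\label{regE}
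\|J\Psi(t)\|^2=\|J\Psi_n^0\|^2+2\int_0^t(JF_n,J\Psi).
\end{equation}

\smallskip\noindent{\it Step 2: Compactness.}
Cut the initial densities at a large height $m$, and the sources at $m$ times their $L^q$ or $L^p$ norm at time $t$. Since $q\ge6/5$ and $p\ge4/3$, the upper parts tend to $0$ in $L^{6/5}\times L^{4/3}$ as $m\to\infty$, in the $L^1$ sense in time for the sources. The lower parts are bounded. The transport equations are linear and preserve Lebesgue norms, so this splitting is propagated.

For fixed $n$, the lower parts and $h_n$ are also in $L^2$, and
$$
\|\phi-J\phi\|_2+\|\gamma_0(\phi-J\phi)\|_2\le C\delta^{1/2}\|\phi\|\qquad(\delta\le1).
$$
So we can choose $\delta=\delta_n\le1/n$ such that the solution $\Psi_n$ satisfies $\|\Psi_n-J\Psi_n\|\le1/n$ on $[0,n]$. By \eqref{regE}, $\Psi_n$ is bounded in $H$ on each $[0,T]$.

Now regard $\beta U\cdot\nb h_n$ as a source for $\omega$. Its $L^2$ norm is at most $C|\beta|\|J\Psi_n\|$. This gives the bounds on the densities stated in the theorem, in the limit $n\to\infty$. It also shows, by Lemma \ref{lem:comp}, that the functions $\Psi_n(t)$, $t\le T$, lie in a compact subset of $H^1_\loc(\overline\Omega)$.

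\smallskip\noindent{\it Step 3: The limit.}
Let $\phi\in\TT$. By Lemma \ref{lem:id}(i),
$$
\langle\mu,U\cdot\nb\phi\rangle=\langle\D\MM(J\Psi_n),\phi\rangle+(\Psi_n,C^\phi_\delta J\Psi_n),
$$
where $C_\delta^\phi g=\nb\phi\cdot\nb^\perp Jg-J(\nb\phi\cdot\nb^\perp g)$. If $j_\delta$ is the kernel of $J$, then
$$
C^\phi_\delta g(z,x)=\int\nb^\perp j_\delta(x-x')\cdot\big(\nb\phi(z,x)-\nb\phi(z,x')\big)g(z,x')\,dx' .
$$
Moreover $\nabla C_\delta^\phi g=C_\delta^\phi\nabla g+C_\delta^{\nabla\phi}g$. So the operators $C^\phi_\delta$ are uniformly bounded from $H^1$ of a fixed half ball to $H$. They tend to $0$ on smooth functions, hence uniformly on compact sets. It follows that the functions $(\Psi_n,\phi)$ are equicontinuous, that a subsequence of $\Psi_n$ converges in $C([0,T];H^1_\loc)$ for every $T$, and that the limit solves \eqref{weak}. The inequality \eqref{EI} follows from \eqref{regE} by lower semicontinuity. \qed

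\section{Properties of the wave packets}

\subsection{Preliminaries}\label{sec:prelim}
A bounded sequence $\psi_n\in C([0,T];H)$ is called \emph{concentrating} if $\sup_t\int|g|\,|\nabla\psi_n(t)|\to0$ for every $g\in L^2(\Omega)$. Then, uniformly in $t$ and for $\Phi$ in a compact subset of $H$,
\begin{equation}\label{orth}
(\Phi,\psi_n)\to0,\qquad\|\MM(\Phi+\psi_n)-\MM(\Phi)-\MM(\psi_n)\|_1\to0 .
\end{equation}

In Sections \ref{sec:prelim} and \ref{sec:int} we use the vertical variable $\zeta=\int_0^z1/\lambda$. Then $\nl$ becomes the gradient $\nabla$ in $y=(\zeta,x)$, and Lebesgue norms are changed into equivalent ones. For smooth compactly supported $\psi$ and $M$, the functionals $(\psi,\cdot)$ and $\D M$ are represented, with respect to $d\zeta\,dx$, by
\begin{gather*}
-\partial_\zeta^2\psi-\lambda\bar\Delta\psi,\\
\partial_\zeta(\partial_2M_{01}-\partial_1M_{02})+\lambda\big[\partial_1\partial_2(M_{11}-M_{22})+(\partial_2^2-\partial_1^2)M_{12}\big].
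\end{gather*}
Both are invariant under horizontal rotations. Let $k=(\kappa,1,0)$, so that $\D(\rho\,k\otimes k)=(\kappa\partial_\zeta+\lambda\partial_1)\partial_2\rho$. Substitution in the above formulas gives two identities:
\begin{align}
(\partial_1G,\phi)&=\langle\D\Sigma G,\phi\rangle,\qquad \Sigma G:=e_2\otimes\nabla G+\nabla G\otimes e_2,\label{id1}\\
\D(\partial_1^2V\,k\otimes k)&=\D M^V,\qquad |M^V|\le C|\nb\partial_2V| .\label{id2}
\end{align}
Here the nonzero entries of the symmetric matrix $M^V$ are $M_{02}=-\kappa\partial_1\partial_2V$, $M_{12}=-\partial_1\partial_2V$ and $M_{11}=\partial_2^2V$. No derivative falls on $\lambda$.

Fix $b\in C_c^\infty(-1,1)$ with $\int b^2=1$. For $r\ll\ell$, let $b_r$ be the $\ell$-periodic extension of $(\ell/r)^{1/2}b(\cdot/r)$. Then $b_r^2$ has mean $1$, and there is a periodic $B_r$ with
$$
B_r''=b_r^2-1,\qquad|B_r|+|B_r'|\le C(\ell).
$$
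We let $r\to0$ and use the parameters
\begin{equation}\label{param}
K=\log(1/r),\qquad c_0=r^{-1/2},\qquad c=Kr^{-3/2},\qquad N=K^2/r .
\end{equation}

\subsection{Packets in the interior}\label{sec:int}

\begin{prop}\label{prop:int}
Let $R\in C([0,T];L^1(\Omega;\Sym_3))$ be nonnegative and vanish on $[0,s]$, and let $\eps>0$. There exist a concentrating sequence $\psi_n=\G(\omega_n,0)$ and fields $S_n\in C([0,T];L^1(\Omega;\Sym_3))$, all vanishing on $[0,s]$, such that
\begin{gather}
\frac d{dt}(\psi_n,\phi)=\langle\D(\MM(\psi_n)-R+S_n),\phi\rangle,\qquad\sup_t\|S_n\|_1\le\eps,\label{int1}\\
\sup_t\big|\|\psi_n\|^2-\ee(R)\big|\le\eps .\label{int2}
\end{gather}
Moreover $\psi_n\to0$ in $C([0,T];L^2)$, and $\omega_n\to0$ in $C([0,T];L^q)$ for every $1\le q<6/5$.
\end{prop}

\begin{proof}
{\it Step 1: Reduction.}
We first prove the statement with \eqref{int2} replaced by $\|\psi_n\|^2\le\ee(R)+\eps$. The set of $R$ for which this holds for all $\eps$ is closed in $C([0,T];L^1)$. It is stable under sums: by \eqref{orth}, we can take $\psi^1_n+\psi^2_{m(n)}$ with $m(n)\to\infty$ fast enough. After a horizontal rotation, it is therefore enough to treat
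$$
R=\chi(t)^2\,1_Q\,k\otimes k,\qquad k=(\kappa,1,0).
$$
Here $\chi$ is smooth and vanishes on $[0,s]$, and $Q=I_0\times I_1\times I_2$ is a cube of side $\ell$ at a positive distance from the boundary. Indeed, finite sums of such fields, with all horizontal orientations, are dense.

We choose $\varrho\in C_c^\infty(Q)$ with $0\le\varrho\le1$ and $\|1_Q-\varrho^2\|_1$ small, then a large integer $j$, and then we let $r\to0$. All estimates are uniform in $t$. The constants $C$ may depend on everything except $r$, and the constants $C'$ are also independent of $j$.

\smallskip\noindent{\it Step 2: The amplitude.}
Let $w(\zeta)=\kappa^2+\lambda$, so that $\ee(R)=\chi^2\ell^2\int_{I_0}w$. The function
$$
\varpi(\sigma)=\int_{I_0}w(\zeta)b_r^2(\zeta-\sigma)\,d\zeta\Big/\int_{I_0}w
$$
is smooth and periodic with mean $1$. It lies between two positive constants, and $|\varpi'|\le C'/r$. The height of the packet is defined by $\sigma'=c_0/\varpi(\sigma)$, $\sigma(0)=0$. Since $\int_0^{\sigma(t)}\varpi=c_0t$, we have $|\sigma(t)-c_0t|\le C'$. We set
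\begin{gather*}
a=\chi\varrho\,\varpi(\sigma)^{-1/2}\,b_r(\zeta-\sigma)\,b_r(jx_1)\,b_r(x_2-ct),\qquad a^2=\chi^2\varrho^2g_0g_1g_2,\\
g_0=b_r^2(\zeta-\sigma)/\varpi(\sigma),\qquad g_1=b_r^2(jx_1),\qquad g_2=b_r^2(x_2-ct).
\end{gather*}
By the choice of $\varpi$, $\int wa^2\le\ee(R)$ at every time. The support of $a(t)$ has measure at most $Cr^3$, and
$$
|\nabla^ia|\le Cr^{-3/2-i},\qquad|\dt\nabla^ia|\le Cc\,r^{-5/2-i}.
$$
The function $\Gamma=c_0^{-1}\big(\sigma-c_0t-B_r'(\zeta-\sigma)\big)$ satisfies $\dt\Gamma=g_0-1$. Let
$$
W=\chi^2\varrho^2\big(\Gamma-c^{-1}g_0g_1B_r'(x_2-ct)\big).
$$
Since $c^{-1}\|\dt g_0\|_{L^1(I_0)}\le Cc_0/(cr)=C/K$, we have
\begin{equation}\label{dtW}
\dt W=\chi^2\varrho^2\big[(g_0-1)+g_0g_1(g_2-1)\big]+o(1)\quad\text{in }L^1.
\end{equation}
A derivative in $x_2$ falls on $\varrho$ or on $B_r'$, and $\Gamma$ does not depend on $x$. Hence
\begin{equation}\label{West}
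\begin{aligned}
\|W\|_2+\|\partial_2W\|_2&\le C(c_0^{-1}+c^{-1}r^{-3/2})\le C/K,\\
\|\nabla\partial_2W\|_q&\le C(r^{1/q-1/2}+r^{3/q-5/2}).
\end{aligned}
\end{equation}

\smallskip\noindent{\it Step 3: The packet.}
Let $G=-\sqrt2N^{-2}a\cos(Nk\cdot y)$, and let $\psi=\partial_1G+\psi^c$, where
$$
(\psi^c,\phi)=\langle\D(Wk\otimes k),\phi\rangle=-\int\partial_2W\,(\kappa\partial_\zeta+\lambda\partial_1)\phi .
$$
Then $\|\psi^c\|\le C\|\partial_2W\|_2$. Also $\psi^c=\partial_2\tilde\psi$ with $\|\tilde\psi\|\le C\|W\|_2$. So $\psi^c\to0$ in $H$ and in $L^2$. By \eqref{param},
\begin{gather*}
\nabla\partial_1G=\sqrt2\,a\cos(Nk\cdot y)\,k+o(1)\quad\text{in }L^2,\qquad\|\partial_1G\|_2\le C/N,\\
\|\nabla^3G\|_q\le CK^2r^{3/q-5/2},\qquad\|\dt\nabla G\|_1\le CN^{-1}c\,r^{1/2}=C/K .
\end{gather*}
Thus $\psi$ is concentrating and tends to $0$ in $L^2$. Its boundary density is zero. By \eqref{West}, its interior density tends to $0$ in $L^q$ for $q<6/5$. We have
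$$
\MM(\psi)=a^2\big(1+\cos(2Nk\cdot y)\big)k\otimes k+o(1)\quad\text{in }L^1 .
$$
An integration by parts in $x_1$ gives $\|\psi\|^2=\int wa^2+o(1)\le\ee(R)+o(1)$.

It remains to check \eqref{int1}. Let
$$
V=j^{-2}\chi^2\varrho^2g_0B_r(jx_1)-(2N)^{-2}a^2\cos(2Nk\cdot y).
$$
Since $k_2=0$, we have $\|\nb\partial_2V\|_1\le C'/j+o(1)$. Up to an error of the same size in $L^1$,
$$
\partial_1^2V=\chi^2\varrho^2g_0(g_1-1)+a^2\cos(2Nk\cdot y).
$$
Now $g_0g_1g_2-1=(g_0-1)+g_0(g_1-1)+g_0g_1(g_2-1)$. With \eqref{dtW}, this shows that
\begin{equation}\label{key}
\MM(\psi)-R=(\dt W+\partial_1^2V)\,k\otimes k+\text{an arbitrarily small error in }L^1 .
\end{equation}
On the other hand, by \eqref{id1},
$$
\frac d{dt}(\psi,\phi)=\langle\D(\Sigma\dt G+\dt W\,k\otimes k),\phi\rangle .
$$
As $\Sigma\dt G\to0$ in $L^1$, \eqref{int1} follows from \eqref{key} and \eqref{id2}.

\smallskip\noindent{\it Step 4: The lower bound on the energy.}
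Return to a general $R$. Fix a nonzero $G_0\in C_c^\infty(\R^3)$ and a small $h>0$. Let $\pi_r=\partial_1G$, where $G$ is the multiple of $G_0((\zeta-1)/(hr),x/r)$ for which $\|\pi_r\|=1$. Then $\|\nb\pi_r\|_2\le Ch$, with $C$ independent of $h$ and $r$. So all the entries of $\MM(\pi_r)$ that $\D$ involves are $O(h)$ in $L^1$. As $r\to0$, the family $\pi_r$ is concentrating, and by scaling $\|\nabla G\|_1$, $\|\pi_r\|_2$ and $\|\nabla^2\pi_r\|_q$ tend to $0$ for $q<6/5$.

Take a smooth $\tau_n(t)$, vanishing on $[0,s]$, such that $\tau_n^2$ is within $1/n$ of $(\ee(R)-\|\psi_n\|^2)_+$. Replace $\psi_n$ by $\psi_n+\tau_n\pi_{r_n}$, with $r_n$ small enough. By \eqref{id1} and \eqref{orth}, this changes $S_n$ by $O(h)+o(1)$ and gives \eqref{int2}, after a harmless change of $\eps$.
\end{proof}

\subsection{Packets on the boundary}
For $M\in L^1(\R^2;\Sym_2)$ we set
$$
\Db M=\partial_1\partial_2(M_{11}-M_{22})+(\partial_2^2-\partial_1^2)M_{12}.
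$$
Fix a real even function $\eta$ on $\R^2$ such that $\hat\eta\in C_c^\infty$ and $\hat\eta=1$ near $0$. Let $\eta_z=z^{-2}\eta(\cdot/z)$. We define an extension operator and its adjoint by
$$
P^*\varphi(z,\cdot)=\eta_z*\varphi,\qquad P\omega=\int_0^\infty\eta_z*\omega(z,\cdot)\,dz .
$$
For $\varphi\in C_c^\infty(\R^2)$, the function $P^*\varphi$ is smooth, with bounded derivatives and trace $\varphi$.

\begin{lemma}\label{lem:P}
The operator $P$ is bounded from $L^1(\Omega)$ to $L^1(\R^2)$, and from $L^{6/5}(\Omega)$ to $L^{4/3}(\R^2)$. There are a bounded linear operator $\PP:L^1(\Omega;\Sym_3)\to L^1(\R^2;\Sym_2)$ and a convolution operator $\KK$ with integrable kernel such that, for $M\in L^1(\Omega;\Sym_3)$ and $V\in L^1(\R^2;\R^2)$,
$$
\langle\D M,P^*\varphi\rangle=\langle\Db\PP M,\varphi\rangle,\qquad\int(V-\eta*V)\cdot\nb\varphi=\langle\Db\KK V,\varphi\rangle .
$$
\end{lemma}

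\begin{proof}
The $L^1$ bound is clear. If $\varphi^*$ is the maximal function of $\varphi$, then $|P^*\varphi|\le C\min(\varphi^*(x),z^{-1/2}\|\varphi\|_4)$. So $\int|P^*\varphi|^6dz\le C(\varphi^*)^4\|\varphi\|_4^2$, and $P^*$ maps $L^4$ to $L^6$.

The horizontal block of $M$ contributes its image under $P$ to $\PP M$. For the other terms, let $d_1=\xi_1\xi_2$ and $d_2=\xi_1^2-\xi_2^2$. Any symbol $s$ can be written
$$
s=(4d_1s|\xi|^{-4})\,d_1+(d_2s|\xi|^{-4})\,d_2 .
$$
The symbol of $\partial_z\partial_lP^*$ is $s=i\xi_l\,\xi\cdot\nabla\hat\eta(z\xi)$. The two coefficients are then smooth compactly supported functions of $z\xi$, so the $L^1$ norms of their kernels do not depend on $z$. This defines $\PP$. For $s=i\xi_l(1-\hat\eta)$, the coefficients are smooth symbols of order $-1$, which have integrable kernels. This defines $\KK$.
\end{proof}

For $1\le p<4/3$, let $|\vartheta|_*=\|\vartheta\|_p+\|(1+|x|)\vartheta\|_1$. Let $Y$ be the Banach space of functions on $\R^2$ with the norm $|\vartheta|_*+\|\G(0,\vartheta)\|$.

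\begin{prop}\label{prop:bd}
Let $\CC$ be a compact metric space, let $\eps>0$, and let $R\in C(\CC\times[0,T];L^1(\R^2;\Sym_2))$ vanish at $t=0$. There exist $\vartheta_n\in C(\CC\times[0,T];Y)$ and $S_n\in C(\CC\times[0,T];L^1)$, vanishing at $t=0$, such that $\psi_n=\G(0,\vartheta_n)$ satisfies, at every point of $\CC\times[0,T]$,
$$
\dt\vartheta_n=\Db(\PP\MM(\psi_n)-R+S_n),\qquad\|S_n\|_1\le\eps,\qquad\|\psi_n\|^2\le C\|R\|_1+\eps .
$$
The constant $C$ depends only on $\Lambda$. Uniformly on $\CC\times[0,T]$, the sequence $\psi_n$ is concentrating and $|\vartheta_n|_*\to0$.
\end{prop}

\begin{proof}
Since $\Db(\rho I)=0$, we may replace $R$ by $R+|R|I\ge0$. As in Step 1 above, it is enough to treat $R=\chi^21_Q\,e_1\otimes e_1$. Here $Q$ is a square, and $\chi$ is the product of a continuous function on $\CC$ and a smooth function of $t$ vanishing at $0$. Lemma \ref{lem:id}(ii), applied to $\phi=P^*\varphi-\varphi$, shows that
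\begin{equation}\label{baro}
\Db\PP\MM(\psi)=\Db\int_0^\infty\nb\psi\otimes\nb\psi\,dz\qquad\text{for }\psi=\G(0,\vartheta).
\end{equation}

We use the functions of Section \ref{sec:int} without the variable $\zeta$, that is, with $\kappa=0$, $g_0=1$ and $\Gamma=0$:
\begin{gather*}
a=\chi\varrho\,b_r(jx_1)b_r(x_2-ct),\qquad G=-\sqrt2N^{-2}a\cos(Nx_1),\\
W=-c^{-1}\chi^2\varrho^2g_1B_r'(x_2-ct),
\end{gather*}
and the corresponding $V$. Now $a(t)$ has size $r^{-1}$ on a set of measure $O(r^2)$.

By the Lax--Milgram theorem, there are $h\in H^1(\R^+)$ and $m>0$ such that $\|h\|_2=1$ and
$$
\int_0^\infty\lambda h'g'+N^2hg=m\,g(0)\qquad\text{for all }g\in H^1(\R^+).
$$
Let $X^2=\int\lambda h'^2+N^2h^2$. The choice $g=(1-Nz)_+$ gives $m\le CN^{1/2}X$. The choice $g=h$ gives $X^2=m\,h(0)\le CmX^{1/2}$. Hence $X\le CN$ and $m\le CN^{3/2}$, with $C=C(\Lambda)$. We define
\begin{gather*}
\vartheta=\vartheta^w+\vartheta^c,\qquad\vartheta^c=\Db(We_1\otimes e_1)=\partial_1\partial_2W,\\
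\vartheta^w=-mN^{-2}\bar\Delta\partial_1G=mN^{-2}\,\Db(e_2\otimes\nb G+\nb G\otimes e_2).
\end{gather*}
These functions are supported in $Q$ and continuous on $\CC\times[0,T]$. By \eqref{param},
\begin{gather*}
\|\vartheta^w\|_p\le CKr^{2/p-3/2},\qquad\|\vartheta^c\|_{4/3}\le Cc^{-1}r^{-3/2}=C/K,\\
mN^{-2}\|\dt\nb G\|_1\le CN^{-3/2}c=CK^{-2}.
\end{gather*}
So $|\vartheta|_*\to0$ and $\G(0,\vartheta^c)\to0$ in $H$.

Let $\tilde G=(N^2+\bar\Delta)G$. Then $\|\tilde G\|_2+N^{-1}\|\nb\tilde G\|_2\le CK^{-2}$, and the equation for $h$ gives
$$
\big(h\,\partial_1G-\G(0,\vartheta^w),\phi\big)=\int_\Omega h\tilde G\,\partial_1\phi+mN^{-2}\int_{\R^2}\partial_1\tilde G\,\gamma_0\phi .
$$
The right hand side is at most $C(\|\tilde G\|_2+N^{-1/2}\|\tilde G\|_{\dot H^{1/2}})\|\phi\|\le CK^{-2}\|\phi\|$. Therefore $\psi=\G(0,\vartheta)=h\,\partial_1G+o(1)$ in $H$. The horizontal support of $h\,\partial_1G$ has measure tending to $0$, so $\psi$ is concentrating. Moreover $\|\psi\|^2\le C(\Lambda)\|a\|_2^2+o(1)\le C(\Lambda)\|R\|_1+o(1)$, and
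$$
\int_0^\infty\nb\psi\otimes\nb\psi\,dz=a^2\big(1+\cos(2Nx_1)\big)e_1\otimes e_1+o(1)\quad\text{in }L^1(\R^2).
$$
As in \eqref{key}, this equals $R+(\dt W+\partial_1^2V)e_1\otimes e_1$ up to an arbitrarily small error. We conclude by \eqref{baro}, the bound on $\dt\nb G$, and the horizontal part of \eqref{id2}.
\end{proof}

\section{Proof of the energy Theorem \ref{theo:energy}}

We first turn a subsolution which has some energy to spare into a solution.

\begin{prop}\label{prop:corr}
Let $0\le t_*<T$, and let $(\Psi,M)$ be a subsolution whose stress vanishes on $[0,t_*]$. Assume that $(\Psi,M)$ is continuous on $(t_*,T]$ with values in $H\times L^1$. Let $E\in C([0,T])$ satisfy $\E<E$ on $(t_*,T]$. Then there is a weak solution $\tilde\Psi$ on $[0,T]$ which equals $\Psi$ on $[0,t_*]$, is continuous in $H$ on $(t_*,T]$, and has energy $E(t)$ for $t_*<t\le T$.

If $\beta=0$, $q<6/5$ and $\eps>0$, we can also require that $\tilde\Psi-\Psi=\G(\omega,0)$ with $\sup_t\|\omega\|_q\le\eps$.
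\end{prop}

\begin{proof}
Take $s_m\downarrow t_*$, and continuous cutoffs $\chi_m$ equal to $0$ on $[0,s_{m+1}]$ and to $1$ on $[s_m,T]$. Fix $\rho\ge0$ with $\ee(\rho I)=1$. We modify the subsolution infinitely many times. At the $m$-th step, let $(\Psi,M)$ be the current subsolution, $R$ its stress, and $\gamma=E-\E$ its gap, which is positive on $(t_*,T]$. Apply Proposition \ref{prop:int} to
$$
\tilde R=\chi_m\big(R+\tfrac12\gamma\rho I\big),
$$
with a tolerance $\eps_m$. Let $Z_n$ solve \eqref{linear} with $Z^0=0$ and $(G,\phi)=-\beta\int\psi_n\partial_1\phi$. Since $\psi_n\to0$ in $L^2$, we have $Z_n\to0$ in $C([0,T];H)$. Set
\begin{gather*}
\Psi'=\Psi+\psi_n+Z_n,\qquad S'=S_n+\MM(\Psi)+\MM(\psi_n)-\MM(\Psi'),\\
R'=(1-\chi_m)R+S'+|S'|I .
\end{gather*}
Then $\Psi'$ is a subsolution with stress $R'$, and nothing has changed on $[0,s_{m+1}]$. The set $\Psi([s_{m+1},T])$ is compact in $H$. So for $n$ large, \eqref{orth}, \eqref{int1} and \eqref{int2} give, uniformly in $t$,
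$$
\|S'\|_1=O(\eps_m),\qquad\|\Psi'-\Psi\|^2=\ee(\tilde R)+O(\eps_m),\qquad\gamma'=(1-\tfrac12\chi_m)\gamma+O(\eps_m).
$$
Choose $\eps_m$ so that these errors are less than $2^{-m}$ and less than $\frac14\min_{[s_{m+1},T]}\gamma$. Then the new gap $\gamma'$ is positive on $(t_*,T]$. On $[s_m,T]$ we have $\gamma'\le\frac34\gamma$ and $\|R'\|_1\le C2^{-m}$.

On each $[s_m,T]$, the gaps, the stresses, and therefore the later increments tend to $0$ geometrically. The iterates are uniformly bounded by (S2). By dominated convergence in the integrated equation, their limit is a weak solution, with the stated energy. If $\beta=0$, then $Z_n=0$, and we also take $n$ so large that $\sup_t\|\omega_n\|_q\le2^{-m}\eps$.
\end{proof}

For the second part of the theorem we use the reflexive space $X$ of those $\Psi\in H$ which have densities in $L^q\times L^p$, with the sum of the three norms. We call this \emph{the case of $X$}; there $\beta=0$, $1<q<6/5$ and $1<p<\infty$.

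\begin{lemma}\label{lem:sub}
For every $\eps>0$ there is a subsolution on $[0,T]$ with $\E\le\|\Psi^0\|^2+\eps$. In the case of $X$, it can be chosen to satisfy \eqref{epsbounds}.
\end{lemma}

\begin{proof}
The elements with bounded, compactly supported densities are dense in $H$, since an element orthogonal to all of them vanishes. They are also dense in $X$. To see this, first cut off by \eqref{cut}, and then replace $\mu$ by $J\mu_m$, where $\mu_m$ is the truncation of $\mu$ at height $m$. By \eqref{JL1}, $\G J\mu_m\to\G J\mu$ in $X$ as $m\to\infty$, and $\G J\mu\to\G\mu$ in $X$ as $\delta\to0$.

Approximate $\Psi^0$ by such an element, and $F$ by a step function with such values. Apply Theorem \ref{theo:compact} to these data, and restore the original data by (S3).
\end{proof}

We now prove the theorem. It suffices to show that, for every constant $E\ge\|\Psi^0\|^2$, there is a weak solution on $[0,T]$ with $\E\le E$ everywhere and $\E=E$ except at one time at most. Indeed, we can then start again at time $T$ with the constant $E+2\int_0^T(F,\Psi)$, and so on. In the case of $X$ we use a summable sequence of values of $\eps$.

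\smallskip\noindent{\it Step 1: The first loss of energy.}
Lemma \ref{lem:sub} gives subsolutions $(\Psi_n,M_n)$ with $\E\le E+1/n$. By (S2), we may assume that $\Psi_n\to\Psi_\infty$ in $C_w([0,T];H)$. Let
$$
d(t)=E-\|\Psi_\infty(t)\|^2+2\int_0^t(F,\Psi_\infty)\ge0 .
$$
If $d(t)=0$, then $\Psi_n(t)\to\Psi_\infty(t)$ strongly and $M_n(t)\to\MM(\Psi_\infty(t))$ in $L^1$. Let $t_*$ be the infimum of the times $t<T$ with $d(t)>0$, and let $t_*=T$ if there are none. Then $\Psi_\infty$ is a weak solution on $[0,t_*]$. Its energy equals $E$ on $[0,t_*)$ and is at most $E$ at $t_*$. If $t_*=T$, we are done. Otherwise, choose $t_k\in[t_*,T)$, $k\geq1$, with $t_k\to t_*$ and $d(t_k)>0$.

\smallskip\noindent{\it Step 2: A gap at all later times.}
Fix $k$ and $n$. By Mazur's lemma, there is a convex combination of the $(\Psi_m,M_m)$, with $m\geq n$ as large as we wish, whose first component at time $t_k$ is arbitrarily close to $\Psi_\infty(t_k)$ in $H$. Keep it on $[0,t_k]$, and continue it after $t_k$ by Lemma \ref{lem:sub}. We obtain a subsolution with
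$$
\E(t)\le E+1/n-d(t_k)1_{\{t>t_k\}} .
$$
Let $(\Psi_n',M_n')$ be the sum over $k$ of these subsolutions with the weights $2^{-k}$. It satisfies
\begin{equation}\label{gap}
\E(t)\le E+1/n-g(t),
\end{equation}
where $g$ is any continuous nondecreasing function which vanishes on $[0,t_*]$ and satisfies $0<g(t)\le\sum_{t_k<t}2^{-k}d(t_k)$ for $t>t_*$. Moreover $\Psi_n'\to\Psi_\infty$ in $C_w([0,t_*];H)$.

We extract a subsequence and take convex combinations once more. This preserves \eqref{gap}, and we may assume that $\Psi_n'\to\Psi'$ both in $C_w([0,T];H)$ and strongly in $L^2(0,T;H)$. We have $\Psi'=\Psi_\infty$ on $[0,t_*]$.

\smallskip\noindent{\it Step 3: Gluing.}
Let $(\chi_j)_{j\ge1}$ be a smooth, locally finite partition of unity on $(t_*,T]$ whose supports are compact and shrink to $t_*$. Let $s_j=\min\operatorname{supp}\chi_j$ and $\eps_j=2^{-j}\eps'g(s_j)$, with $\eps'$ small. Let $(\Psi^j,M^j,F^j)(t)$ be the average of $(\Psi'_{n_j},M'_{n_j},F)$ over $(t-h_j,t)$. On $\operatorname{supp}\chi_j$, the pair $(\Psi^j,M^j)$ is continuous and solves the equation of subsolutions with the force $F^j$. By Jensen's inequality, $M^j\ge\MM(\Psi^j)$. We choose $n_j\geq j$ large and $h_j\leq1/j$ small, so that
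\begin{gather}
\ee(M^j(t))\le E-g(t)+2\int_0^t(F,\Psi')+\eps_j\qquad\text{on }\operatorname{supp}\chi_j,\notag\\
\int_{\operatorname{supp}\chi_j}\big(|\chi_j'|+\|F\|\big)\|\Psi^j-\Psi'\|+\|F^j-F\|\,dt\le\eps_j .\label{glue}
\end{gather}
Define $(\hat\Psi,\hat M)=\sum_j\chi_j(\Psi^j,M^j)$ on $(t_*,T]$, and $(\hat\Psi,\hat M)=(\Psi_\infty,\MM(\Psi_\infty))$ on $[0,t_*]$. Then $\hat\Psi$ is weakly continuous at $t_*$. Since $\sum\chi_j'=0$, this pair is a subsolution for the force $\hat F$ equal to $F$ before $t_*$, and to
$$
\sum_j\chi_jF^j+\sum_j\chi_j'(\Psi^j-\Psi')
$$
after $t_*$. As $\sum_{s_j\le t}\eps_j\le\eps'g(t)$, \eqref{glue} gives
$$
\int_0^t\|\hat F-F\|+\Big|\int_0^t(F,\hat\Psi-\Psi')\Big|\le\eps'g(t).
$$
We restore the force $F$ by (S3), with $\|Z(t)\|\le\eps'g(t)$. The resulting subsolution has no stress on $[0,t_*]$ and is continuous on $(t_*,T]$. On that interval it satisfies $\E\le E-(1-C\eps')g<E$. Proposition \ref{prop:corr} gives the required solution.

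In the case of $X$, the subsolutions of Steps 1 and 2 satisfy \eqref{epsbounds} with errors tending to $0$ as $n\to\infty$. These bounds are convex and nondecreasing in $t$, so they survive convex combinations and averages over the past. We apply Mazur's lemma in $L^2(0,T;X)$ at the end of Step 2, and use the norm of $X$ for the differences in \eqref{glue}. Then $Z$ is small in $X$. The last assertion of Proposition \ref{prop:corr} yields \eqref{epsbounds}. \qed

\section{Proof of the existence Theorem \ref{theo:main}}

In this section $\beta=0$. The case $q\ge6/5$, $p\ge4/3$ is contained in Theorem \ref{theo:compact}. In the other cases it is enough to work on $[0,T]$, because the solutions we construct have densities in $L^q\times L^p$ at every time and can be continued in the same way. The next lemma serves to start without stress.

\begin{lemma}\label{lem:layer}
Let $\CC$ be a compact metric space, let $N_0\in C(\CC;L^1)$ be a family of matrix fields on $\Omega$ or on $\R^2$, and let $\eps>0$. There is $\tilde N\in C(\CC\times[0,T];L^1)$, equal to $N_0$ at $t=0$ and to $0$ for $t\ge\eps$, such that $\|\tilde N(t)\|_1\le\|N_0\|_1$ at each point of $\CC$. For $t>0$ it is smooth and compactly supported in space, with derivatives depending continuously on the parameter, and
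$$
\int_0^T\sup_{\CC}\|(1+|y|)^4\nabla^2\tilde N\|_\infty\,dt\le\eps .
$$
\end{lemma}

\begin{proof}
Let $N_1=0$, and let $N_j$, $j\ge2$, be mollified cutoffs of $N_0$ which converge to $N_0$ uniformly on $\CC$. Set $\tilde N(t_j)=N_j$ and interpolate linearly, where $t_j\downarrow0$ fast enough.
\end{proof}

\subsection{The case $q<6/5$}
Apply Lemma \ref{lem:layer} to $N_0=\MM(\Psi^0)$. The function $\omega_1=\int_0^t\D\tilde N$ is continuous with values in $L^1\cap L^\infty$. Let
$$
\Psi=\Psi^0+\int_0^tF+\G(\omega_1,0),\qquad M=\tilde N+|\tilde N-\MM(\Psi)|\,I .
$$
This is a continuous subsolution with no stress at $t=0$, and its densities are bounded in $L^q\times L^p$. Apply Proposition \ref{prop:corr} with $t_*=0$ and $E=\E+c't$, where $c'>0$. The resulting solution has densities bounded in $L^q\times L^p$. Since $E(0)=\|\Psi^0\|^2$, it is strongly continuous at $t=0$ also. Different values of $c'$ give different solutions.

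\subsection{The case $q\ge6/5$, $p<4/3$}
We need an elliptic lemma and a solvability result on the boundary. The first relies on the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}. It states that if $a$ is bounded, measurable and uniformly elliptic, and $w\in H^1$ solves $\mathrm{div}(a\nabla w)=g+\mathrm{div}f$ in a ball of radius $2$, then for some $\gamma>0$ the $C^\gamma$ norm of $w$ in the concentric unit ball is at most $C(\|w\|_2+\|g\|_\infty+\|f\|_\infty)$.

\begin{lemma}\label{lem:ell}
Let $\omega\in L^\infty(\Omega)$.

{\rm(i)} If $\Phi=\G(\omega,0)\in H$, then
$$
\|\Phi\|_\infty+\|\nb\Phi\|_{C^\gamma(\overline\Omega)}+\|\gamma_0\nb\Phi\|_4\le C(\|\Phi\|+\|\omega\|_\infty).
$$

{\rm(ii)} If $\Psi=\G(\omega,\theta)\in H$ with $\theta\in L^p$, then $\G(\omega,0)$ and $\G(0,\theta)$ exist in $H$, with norms at most $C(\|\Psi\|+\|\omega\|_\infty+\|\theta\|_p)$.
\end{lemma}

\begin{proof}
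(i) We may replace $\Phi$ by $J\Phi$. For $i=1,2$, the function $w=\partial_i\Phi$ satisfies $(w,\phi)=-\int\omega\,\partial_i\phi$. After an even reflection in $z$, the De Giorgi--Nash estimate applied to $\Phi$ and $w$ gives the first two bounds. The choice $\phi=w^3$ gives $\|w\nabla w\|_2\le C\|\omega\|_\infty\|w\|_2$. Hence
$$
\|\gamma_0w\|_4^4\le4\|w^2\|_2\|w\,\partial_zw\|_2\le C\|w\|_\infty\|\omega\|_\infty\|w\|_2^2 .
$$

(ii) Since $J\theta\in L^{4/3}$, the function $\Phi=J\Psi-\G(0,J\theta)=\G(J\omega,0)$ belongs to $H$. As $p'>4$, (i) and the trace inequality give $\|\gamma_0\Phi\|_{p'}\le C(\|\Phi\|+\|\omega\|_\infty)$. So
$$
\|\Phi\|^2=(J\Psi,\Phi)-\int J\theta\,\gamma_0\Phi\le\|\Psi\|\|\Phi\|+C\|\theta\|_p(\|\Phi\|+\|\omega\|_\infty).
$$
Let $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:param}
Let $\CC$ be a compact metric space. Let $\Phi$ and $N$ be continuous on $\CC\times[0,T]$, with values in $H$ and in $L^1(\R^2;\Sym_2)$. Let $b$ be a family of vector fields, bounded in $L^{p'}(\R^2)$, such that $\vartheta b$ is continuous from $\CC\times[0,T]$ to $L^1$ for each $\vartheta\in L^p$. Set
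$$
\NN(\vartheta)=\PP\MM(\Phi+\G(0,\vartheta))+N+\KK(\vartheta b).
$$
Then there is $\vartheta\in C(\CC\times[0,T];Y)$, vanishing at $t=0$, such that $\dt\vartheta=\Db\NN(\vartheta)$ and, at every point of $\CC\times[0,T]$,
$$
|\vartheta|_*\le1,\qquad\|\G(0,\vartheta)\|\le C\big(1+\|\Phi\|+\|N\|_1^{1/2}\big).
$$
The constant $C$ depends only on $\Lambda$ and $\eta$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:layer} to the value of $\NN(0)$ at $t=0$. Let $\vartheta_0=\int_0^t\Db\tilde N$ and $R_0=\tilde N-\NN(\vartheta_0)$. If $\eps$ is small, then $\vartheta_0$ has norm at most $1/2$ in $Y$, and $\|R_0\|_1\le2\|\NN(0)\|_1+1$ at every point.

Assume that $\dt\vartheta_m=\Db(\NN(\vartheta_m)+R_m)$, where $R_m$ is continuous and vanishes at $t=0$. Let $(\vartheta,S)$ be a term of the sequence given by Proposition \ref{prop:bd} for $R_m$, with tolerance $2^{-m-1}$, and let $\psi=\G(0,\vartheta)$. The same equation then holds for
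$$
\vartheta_{m+1}=\vartheta_m+\vartheta,\qquad R_{m+1}=S+\NN(\vartheta_m)+\PP\MM(\psi)-\NN(\vartheta_{m+1}).
$$
If the term is taken far enough in the sequence, then $|\vartheta|_*\le2^{-m-2}$ and, by \eqref{orth}, $\|R_{m+1}\|_1\le2^{-m}$. Also $\|\psi\|^2\le C\|R_m\|_1+2^{-m}$ at every point. So $\vartheta_m$ converges in $C(\CC\times[0,T];Y)$ to a solution with the stated bounds.
\end{proof}

We now construct the solution.

\smallskip\noindent{\it Step 1: Splitting of the problem.}
Cut $\omega^0=-\Ll\Psi^0$ and $-f_L(t)$ at the height of their $L^q$ norms. This gives $\omega^0=\omega^0_\sharp+\omega^0_\flat$ and $-f_L=f_\sharp+f_\flat$. The upper parts $\omega_\sharp^0,f_\sharp$ lie in $L^1\cap L^{6/5}$, and the lower parts $\omega^0_\flat,f_\flat$ lie in $L^\infty$. By Lemma \ref{lem:ell}(ii), $\G(\omega^0_\flat,0)$ and $\G(f_\flat,0)$ belong to $H$. For the sources, all these norms are integrable in time. By the same lemma and Lemma \ref{lem:P},
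$$
\Theta(t)=\gn(\nl\Psi^0)+P\omega^0_\sharp+\int_0^t(f_\nu+Pf_\sharp)
$$
is continuous in $L^p$, and $\G(0,\Theta)$ is continuous in $H$.

The unknowns are $\vartheta$ and a triple $\alpha=(\omega_\sharp,\omega_\flat,\sigma)$, where $\vartheta$ and $\sigma$ live on the boundary. We set
\begin{gather*}
\theta=\Theta+\vartheta+\sigma-P\omega_\sharp,\qquad\Psi_\sharp=\G(\omega_\sharp,\theta),\qquad\Psi_\flat=\G(\omega_\flat,0),\qquad\Psi=\Psi_\sharp+\Psi_\flat,\\
b=\gamma_0u_\flat,\qquad V=(\Theta+\vartheta-P\omega_\sharp)\,b+P(\omega_\sharp u_\flat),
\end{gather*}
where $u_\sharp,u_\flat,u$ are the velocities of $\Psi_\sharp,\Psi_\flat,\Psi$. Let $T_n$ be the truncation at height $n$. We shall solve
\begin{align}
\dt\vartheta&=\Db\big(\PP\MM(\Psi_\sharp)+\KK V\big),&\vartheta(0)&=0,\label{A}\\
(\dt+U\cdot\nb)\omega_\sharp&=T_nf_\sharp,&\omega_\sharp(0)&=T_n\omega^0_\sharp,\label{B}\\
(\dt+U\cdot\nb)\omega_\flat&=f_\flat,&\omega_\flat(0)&=\omega^0_\flat,\label{C}\\
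(\dt+U'\cdot\nb)\sigma&=-\nb\cdot(\eta*V),&\sigma(0)&=0,\label{D}
\end{align}
with $U=Ju$ and $U'=Jb$.

\smallskip\noindent{\it Step 2: A compact convex set.}
Call a family of functions on $\Omega$ \emph{tame} if, for every $\eps>0$, there is $m$ such that each member lies within $\eps$, in $L^1\cap L^{6/5}$, of a function dominated by $m1_{\{|y|\le m\}}$. On $\R^2$ we use $L^1\cap L^{4/3}$ instead. Tameness is preserved by convex combinations, by limits in distributions, and by $P$. Within a tame family, convergence in distributions implies weak convergence in $L^1$. By Rellich's theorem, it also implies strong convergence in $H$ of the images under $\G$.

Call a horizontal field \emph{admissible} if it is divergence free, and if it and its horizontal gradient are bounded and continuous. Consider transport equations whose fields $U$ are admissible and uniformly bounded in $L^\infty(0,T;L^2+L^\infty)$. If the data and sources are dominated by $m1_{\{|y|\le m\}}$, the solutions $g$ are bounded in $L^1\cap L^\infty$, and
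$$
\frac d{dt}\int(1+|y|)|g|\le\int|U||g|+C\le C .
$$
So their values form a tame family, and their pairings with test functions are equicontinuous in time. By linearity, the same holds if the data and sources can be uniformly approximated by such functions in the above norms, in the $L^1$ sense in time for the sources.

Let $\rho(t)=Ae^{At}$, where $A\geq1$, and let $C_1>0$. The constants $C_0$ below do not depend on $A$ or $C_1$. We use the topology of uniform convergence in $t$ of the pairings with test functions. Let $\CC_\sharp$ and $\CC_\flat$ be the closed convex hulls of the solutions of \eqref{B} and \eqref{C}, for all $n$ and all admissible $U$ with $\|U(t)\|_2\le C_1\rho(t)$. The values of the elements of $\CC_\sharp$ form a tame family, and
$$
\|\omega_\sharp\|_{L^1\cap L^{6/5}}+\|\omega_\flat\|_\infty\le C_0 .
$$
Testing \eqref{C} gives
$$
\|\Psi_\flat(t)\|\le C_0\Big(1+C_1\int_0^t\rho\Big)\le\rho(t),
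$$
provided that $A\ge2C_0(1+C_1)$. By Lemma \ref{lem:ell}(i),
\begin{equation}\label{uflat}
\|u_\flat(t)\|_{C^\gamma}+\|b(t)\|_{p'}\le C_0\rho(t).
\end{equation}

Consider all the fields $V$ obtained from $\omega_\sharp\in\CC_\sharp$, $\omega_\flat\in\CC_\flat$ and $\vartheta\in C([0,T];Y)$ with $|\vartheta|_*\le1$. They satisfy $\|V(t)\|_1\le C_0\rho(t)$. They are also uniformly small in $L^1$ outside a large disc. This follows from the compactness of $\Theta([0,T])$ in $L^p$, the weight in $|\cdot|_*$, and tameness. So the sources in \eqref{D} form a tame family. Let $\CC_\partial$ be the closed convex hull of the solutions of \eqref{D}, for all these $V$ and all admissible $U'$ with $\|U'\|_\infty\le C_0\rho(T)$. The values of its elements form a tame family, and for $A$ large
$$
\|\sigma(t)\|_{L^1\cap L^\infty}\le C_0\int_0^t\rho\le\rho(t).
$$
By Ascoli's theorem, the convex set $\CC=\CC_\sharp\times\CC_\flat\times\CC_\partial$ is compact and metrizable.

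\smallskip\noindent{\it Step 3: The fixed point.}
Equation \eqref{A} has the form of Proposition \ref{prop:param}, with
$$
\Phi=\G(\omega_\sharp,\Theta+\sigma-P\omega_\sharp),\qquad N=\KK\big((\Theta-P\omega_\sharp)b+P(\omega_\sharp u_\flat)\big).
$$
We check the continuity on $\CC\times[0,T]$. The function $\Phi$ is continuous in $H$ by tameness. The function $\Psi_\flat$ is continuous in $H^1_\loc$ by Lemma \ref{lem:comp}. By \eqref{uflat}, $u_\flat$ is continuous for the locally uniform convergence, so $b$ has the required property. The argument of $\KK$ is then weakly continuous in $L^1$. Convolution with an integrable kernel turns weakly convergent sequences of $L^1$ into strongly convergent ones, so $N$ is continuous.

Proposition \ref{prop:param} gives a solution $\vartheta$ of \eqref{A} which depends continuously on $\alpha\in\CC$. Since $\|\Phi\|+\|N\|_1\le C_0\rho$, the resulting velocity satisfies $\|u(t)\|_2\le C_0\rho(t)$. We take $C_1$ equal to this last constant, and then fix $A$.

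Fix $n$ and $\delta$. To $\alpha\in\CC$ we associate the solution of \eqref{B}--\eqref{D} with $U=Ju$, $U'=Jb$ and $V$ computed from $\alpha$. By Step 2, this defines a map from $\CC$ to $\CC$. The fields $U,U'$ are uniformly Lipschitz in $x$ and depend continuously on $\alpha$, locally uniformly, and $V$ depends continuously on $\alpha$, weakly in $L^1$. By uniqueness for the linear transport equation, the map is continuous. The Schauder--Tychonoff theorem gives a fixed point.

\smallskip\noindent{\it Step 4: The limit.}
Let $\phi\in\TT$, $\varphi=\gamma_0\phi$ and $\phi_0=\phi-P^*\varphi$. Then $\gamma_0\phi_0=0$, and
$$
(\Psi,\phi)=\int\omega_\flat\phi+\int\omega_\sharp\phi_0+\int(\Theta+\vartheta+\sigma)\varphi .
$$
We differentiate this identity at the fixed point, using \eqref{A}--\eqref{D} and Lemma \ref{lem:P}. The fields $u_\sharp$ form a compact subset of $L^2$ as $(\alpha,t)$ ranges over $\CC\times[0,T]$, and the fields $u_\flat$ are uniformly H\"older continuous. The norm of $\omega_\sharp$ in $L^1\cap L^2$ is bounded in terms of $n$ only. We can therefore choose $\delta=\delta_n$ so that replacing $U,U'$ by $u,b$ produces errors which tend to $0$ as $n\to\infty$. Since $\sigma b+V=\theta b+P(\omega_\sharp u_\flat)$, we obtain, up to $o(1)$ in $L^1(0,T)$,
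\begin{align*}
\frac d{dt}(\Psi,\phi)={}&\int\omega_\sharp u_\sharp\cdot\nb\phi_0+\langle\D\MM(\Psi_\sharp),P^*\varphi\rangle+\int\omega_\flat u_\flat\cdot\nb\phi\\
&+\Big[\int(\omega_\flat u_\sharp+\omega_\sharp u_\flat)\cdot\nb\phi+\int\theta\,b\cdot\nb\varphi\Big]+(F,\phi).
\end{align*}
By Lemma \ref{lem:id}(ii), the first two terms add up to $\langle\D\MM(\Psi_\sharp),\phi\rangle$. Now apply Lemma \ref{lem:id}(i), and its polarized form, to $J\Psi_\flat$ and $J\Psi_\sharp$, and remove the mollifier. This is possible because $\omega_\flat$ is bounded and $u_\flat$ is continuous. It shows that the third term is $\langle\D\MM(\Psi_\flat),\phi\rangle$, and that the bracket is the mixed term of $\langle\D\MM(\Psi_\sharp+\Psi_\flat),\phi\rangle$. Thus $\Psi$ satisfies \eqref{weak} up to $o(1)$.

A subsequence of the fixed points converges to some $\alpha\in\CC$. The corresponding stream functions are bounded in $H$ and converge in $C([0,T];H^1_\loc(\overline\Omega))$. The limit is a weak solution with initial value $\Psi^0$. Its boundary density $\Theta+\vartheta+\sigma-P\omega_\sharp$ is bounded in $L^p$. Finally, at each fixed point $\omega_\sharp+\omega_\flat$ solves a transport equation whose datum and source are dominated by $|\omega^0|$ and $|f_L|$. Hence $\|\Ll\Psi(t)\|_q\le m_q(t)$ in the limit. \qed

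\end{document}
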